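\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}

\title[Irreducible polynomials in unicritically generated semigroups]{Irreducible polynomials in unicritically generated semigroups: a sharp bound and arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\{x^d+c_1,\dots,x^d+c_r\}$ and let $M_S$ be the semigroup that $S$ generates under composition. Suppose that the $c_i$ are integers and that some element of $S$ is irreducible. For $d=2$ we prove that the proportion of irreducible polynomials in $M_S$ is at least $r^{-2}$, and that this is optimal for every $r$. For all $d$ we prove that the proportion is positive, with no exceptional families. For rational $c_i$ the corresponding statement, conjectured by Hindes, Jacobs, Keller, Kim, Ye and Zhou, is false, but it becomes true if some generator is stable. Finally, over number fields we show that infinitely many irreducible elements force a positive proportion. This is unconditional for integral coefficients and in several other cases, and follows from the $abc$-conjecture in general.
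\end{abstract}
\maketitle

\section{Introduction}
Composition is a natural source of polynomials of large degree, and one would like to know how often it preserves irreducibility. We study this question for polynomials of the form $x^d+c$, using the following measure.

\begin{defn}
Let $K$ be a number field, let $d\geq2$, and let $S=\{x^d+c_1,\dots,x^d+c_r\}$ with distinct $c_i\in K$. Let $M_S$ be the semigroup generated by $S$ under composition. The \emph{proportion of irreducible polynomials} in $M_S$ is
\[
\delta(S)=\lim_{X\to\infty}\frac{\#\{f\in M_S:\deg f\leq X\text{ and $f$ is irreducible over $K$}\}}{\#\{f\in M_S:\deg f\leq X\}}.
\]
\end{defn}

The limit exists (see Section \ref{sec:powers}), and it is zero if every generator is reducible. Building on \cite{HJY}, Hindes, Jacobs, Keller, Kim, Ye and Zhou \cite[Theorem 1.4]{Source} proved a converse for quadratics with integer coefficients: if some generator is irreducible over $\Q$, then $\delta(S)\geq r^{-5}$. Their construction has six cases, according to the periodic points of the generators. Our first theorem gives one construction for all cases, together with the optimal bound.

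\begin{thm}\label{thm:main}
Let $K=\Q$ and let $S=\{x^2+c_1,\dots,x^2+c_r\}$ with distinct $c_i\in\Z$. If $\phi\in S$ is irreducible, then the following statements hold.
\begin{enumerate}
\item The polynomial $\phi^3\circ f$ is irreducible for every $f\in M_S$.
\item We have $\delta(S)\geq r^{-2}$.
\end{enumerate}
Both are best possible: \textup{(1)} is false with $\phi^2$ in place of $\phi^3$, and for every $r$ there is such a set $S$ with $\delta(S)=r^{-2}$.
\end{thm}

It was conjectured in \cite[Conjecture 1.5]{Source} that one irreducible generator still gives $\delta(S)>0$ when $d=2$, $r\geq 2$ and the $c_i$ are rational. The same was asked in \cite[Question 1.2]{Source} for arbitrary free semigroups of polynomials. The conjecture is false, so the question has a negative answer.

\begin{thm}\label{thm:counter}
For every $r\geq2$ there are distinct $c_1,\dots,c_r\in\Q$ such that the free semigroup generated by the $x^2+c_i$ contains exactly one polynomial irreducible over $\Q$. For $r=2$ one may take $S=\{x^2-64/15,\ x^2-(152/105)^2\}$.
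\end{thm}

Recall that a polynomial is \emph{stable} if all its iterates are irreducible. The conjecture becomes true, in every degree, once ``irreducible'' is replaced by ``stable''.

\begin{thm}\label{thm:stable}
Let $d\geq2$ and let $\phi=x^d+c\in\Q[x]$ be stable. There is an $n=n_\phi$ such that $\phi^n\circ f$ is irreducible over $\Q$ whenever $f$ is a composition of polynomials $x^d+c'$ with $c'\in\Q$. In particular, $\delta(S)\geq r^{-n}>0$ for every set $S\subset\Q[x]$ as above that contains $\phi$.
\end{thm}

This was shown in \cite[Theorem 1.10]{Source} when $d$ is prime and $\phi$ lies outside certain one-parameter families, assuming Poonen's conjecture if $d=2$. An irreducible $x^d+c$ with $c\in\Z$ is stable (see \cite{DF} or \cite[Proposition 3.2]{BBHQS}), so we obtain the following consequence.

\begin{cor}\label{cor:integers}
Let $K=\Q$, let $d\geq2$, and let $c_1,\dots,c_r\in\Z$. Then $\delta(S)>0$ if and only if $S$ contains an irreducible polynomial.
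\end{cor}

For $d=2,3$ this is in \cite{Source}. For larger $d$ it was known outside exceptional families such as $\{x^d+t^p-t^{pd},\,x^d+t^p\}$ with $p\mid d$, by \cite[Theorem 1.7]{Source} for prime $d$ and by Bhardwaj, Boyer-Paulet, Hindes, Qiu and Sun \cite[Theorem 1.1]{BBHQS} in general. Both papers leave those families open.

Theorem \ref{thm:counter} suggests that the right hypothesis in general is that $M_S$ contain \emph{infinitely many} irreducible polynomials. This is clearly necessary, and our last theorem concerns its sufficiency.

\begin{thm}\label{thm:nf}
Let $K$ be a number field, let $d\geq2$, and let $S=\{x^d+c_1,\dots,x^d+c_r\}$ with distinct $c_i\in K$. Suppose that $M_S$ contains infinitely many irreducible polynomials. Then $\delta(S)>0$ in each of the following cases.
\begin{enumerate}
\item Above each prime $p\mid d$ there is a place of $K$ at which all the $c_i$ are integral.
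\item There is no pair $i\neq j$ such that $c_j$ is preperiodic for $x^d+c_i$.
\item $K=\Q$ and $d$ is odd.
\item The $abc$-conjecture holds for $K$.
\end{enumerate}
In case \textup{(1)} there is moreover an $N$ such that, for $n\geq N$ and $\theta_i\in S$, the polynomial $\theta_1\circ\dots\circ\theta_n$ is irreducible if and only if $\theta_1\circ\dots\circ\theta_N$ is. In particular $\delta(S)$ is then rational.
\end{thm}

Earlier results over number fields, due to Doyle and Hindes, either assume the $abc$-conjecture \cite{DH1} or require the prime factors of $d$, the heights of the $c_i$ and the number of generators to be large enough \cite[Theorem 1.5]{DH2}.

\begin{rem}
We do not know how to avoid the $abc$-conjecture outside cases (1)--(3) and Theorem \ref{thm:stable}. Also, we bypass rather than prove the conjecture of \cite[\S4]{Source} that $(x^p+t^p)^p+t^p-t^{p^2}$ is irreducible.
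\end{rem}

The usual irreducibility test asks whether a value $w(b)$ is a $p$th power in $K$. This value is the norm of $b-\alpha$, where $\alpha$ is a root of $w$, and in the exceptional families it really is a $p$th power. We therefore work with $b-\alpha$ itself. Section \ref{sec:powers} sets this up. Section \ref{sec:quadratic} proves Theorems \ref{thm:main} and \ref{thm:counter}. Section \ref{sec:wild} treats integral coefficients by means of wild ramification, and Section \ref{sec:rational} completes the proofs of Theorems \ref{thm:stable} and \ref{thm:nf}.

\section{Powers in Iterated Extensions and Irreducibility}\label{sec:powers}
Fix $K$ and $d$. We write composition as juxtaposition. A \emph{word} of length $|w|=n$ is a composition $w=\theta_1\cdots\theta_n$ of polynomials $x^d+c$ with $c\in K$, and the empty word is $x$. It is a word \emph{in $S$} if all $\theta_i\in S$.

If $f\neq g$ are monic of the same positive degree, then $f^d-g^d$ is nonconstant. Hence distinct words give distinct polynomials, and $M_S$ is free. Every prefix of an irreducible word is irreducible. So if $a_n$ counts the irreducible words in $S$ of length $n$, then $a_n/r^n$ is nonincreasing. It follows that $\delta(S)$ exists and equals $\lim a_n/r^n$.

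\begin{defn}
Let $w$ be an irreducible word with root $\alpha$. For a prime $p\mid d$, put
\[
B_p(w)=\{b\in K: b-\alpha\text{ is a $p$th power in }K(\alpha)\},\qquad B(w)=\bigcup_{p\mid d}B_p(w).
\]
These sets do not depend on the choice of $\alpha$.
\end{defn}

The next lemma is the standard test (compare \cite[Theorem 8]{HJM} and \cite[Proposition 3.1]{BBHQS}), with the norm taken one level at a time.

\begin{lem}\label{lem:test}
Let $w$ be an irreducible word and let $\theta=x^d+c$.
\begin{enumerate}
\item If $w\theta$ is irreducible, then $\theta(B_p(w\theta))\subseteq B_p(w)$.
\item If $w$ is nonempty and $w\theta$ is reducible, then $\epsilon c\in B(w)$ for a sign $\epsilon$ with $\epsilon^d=1$. If $d=2$, we may take $\epsilon=-1$.
\item If $w$ is nonempty and $B(w)=\varnothing$, then $wf$ is irreducible for every word $f$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $\beta$ be a root of $w\theta$ and let $\alpha=\theta(\beta)$. The norm of $b-\beta$ from $K(\beta)$ to $K(\alpha)$ is $\theta(b)-\alpha$.

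For (2), let $\alpha$ be a root of $w$. By Capelli's lemma, $x^d-(\alpha-c)$ is reducible over $K(\alpha)$. Hence $\alpha-c$ is a $p$th power for some $p\mid d$, or $4\mid d$ and $\alpha-c=-4\gamma^4$ with $\gamma\in K(\alpha)$. If $p$ is odd, or in the last case, we get $c\in B(w)$. If $p=2$, then $-\alpha$ is also a root of $w$, and $-c\in B_2(w)$.

Statement (3) follows from (1) and (2) by induction.
\end{proof}

Next we combine Faltings' theorem with heights, as is done in \cite[\S5]{Source}. For a finite place $v$ of $K$, put $R_v=\max\{1,|c_1|_v^{1/d},\dots,|c_r|_v^{1/d}\}$.

\begin{lem}\label{lem:finite}
There is a finite set $\mathcal F\subset K$ containing $B(w)$ for all irreducible words $w$ in $S$ with $|w|\geq3$. Moreover, given $v$, we have $|b|_v\leq R_v$ for all $b\in B(w)$ once $|w|$ is large enough.
\end{lem}
\begin{proof}
If $|w|=3$ and $b\in B_p(w)$, then $w(b)$ is a $p$th power in $K$. The curve $y^p=w(x)$ has genus $(p-1)(d^3-2)/2\geq3$, so there are finitely many such $b$. Let $h$ be the Weil height. Choose $H$ exceeding the heights of all these $b$, and so large that $h(x)>H$ implies $h(\theta(x))>H$ for all $\theta\in S$. By Lemma \ref{lem:test}(1) and Northcott's theorem, we may take $\mathcal F=\{b\in K:h(b)\leq H\}$.

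If $|b|_v>R_v$, then $|\theta(b)|_v=|b|_v^d$ for all $\theta\in S$. So if such a $b$ lies in $B(w)$, then $\mathcal F$ contains both $b$ and an element of absolute value $|b|_v^{d^{|w|-3}}$. This bounds $|w|$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $w$ be a word in $S$ and let $\phi\in S$. Suppose that $w\phi^n$ is irreducible and $B(w\phi^n)\neq\varnothing$ for all $n\geq1$. Then there are a prime $p\mid d$ and periodic points $b_0,b_1,\dots$ of $\phi$ with $b_n\in B_p(w\phi^n)$ and $\phi(b_{n+1})=b_n$.
\end{lem}
\begin{proof}
For some $p$, the set $B_p(w\phi^n)$ is nonempty for infinitely many $n$, hence for all $n$ by Lemma \ref{lem:test}(1). These sets lie in $\mathcal F$ for $n\geq3$, so K\"onig's lemma gives a compatible sequence $(b_n)$. Some value occurs infinitely often in it. That value is periodic, and every $b_n$ is in its forward orbit.
\end{proof}

We will also use the following elementary fact: if $|c|_v>1$ at a finite place $v$, then every periodic point $b$ of $x^d+c$ satisfies $|b|_v^d=|c|_v$, since all other points have unbounded orbit.

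\section{The quadratic case}\label{sec:quadratic}
In this section $K=\Q$ and $d=2$. In the first two subsections all words have integer coefficients, and $B(w)$ stands for $B(w)\cap\Z$. Lemma \ref{lem:test} remains true with these conventions.

\subsection{The second iterate}
We begin by describing certain squares in quadratic fields.

\begin{lem}\label{lem:square}
Let $D,e\in\Z$ with $D$ not a square, and suppose that $e+\sqrt D=\gamma^2$ with $\gamma\in\Q(\sqrt D)$. Then there are nonzero integers $m,k$ with
\[
D=4m^2k,\qquad e=m^2+k,\qquad \gamma=m+\sqrt D/(2m).
\]
\end{lem}
\begin{proof}
Write $\gamma=m+n\sqrt D$ with $m,n\in\Q$, and put $k=n^2D$. Then $2mn=1$ and $e=m^2+k$. The norm $m^2-k$ of the algebraic integer $\gamma$ is an integer. Thus $2m^2\in\Z$, so $m\in\Z$ and $k\in\Z$.
\end{proof}

Let $\phi=x^2-D$ be irreducible. The equation $4m^2k=m^2+k$ has no solution in nonzero integers, so $D\notin B(\phi)$ and $\phi^2$ is irreducible. The set $B(\phi^2)$ can be nonempty, but it is very restricted. To show this we use three known results.
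\begin{itemize}
\item The positive integer solutions of $Y^2=2X^4-1$ have $X\in\{1,13\}$ (Ljunggren \cite{Lj}).
\item For $Q\geq3$, the equation $X^2+1=QY^4$ has at most one solution in positive integers (Chen and Voutier \cite{CV}).
\item The number $3$ is not congruent; that is, no three rational squares form an arithmetic progression of difference $3$ (see \cite{Kob}).
\end{itemize}

\begin{prop}\label{prop:second}
Let $\phi=x^2-D\in\Z[x]$ be irreducible and let $b\in B(\phi^2)$. Then $D>0$, and $z=\lceil\sqrt D\,\rceil$ satisfies
\[
z>32,\qquad 0<\phi(z)<z<b<9z/8.
\]
Moreover, neither $z$ nor $b$ is a perfect square.
\end{prop}
\begin{proof}
\textbf{Step 1: A Pell equation.}
Let $\alpha$ be a root of $\phi^2$ and write $b-\alpha=\beta^2$. Let $\nu$ and $\tau$ be the norm and trace of $\beta$ down to $\Q(\phi(\alpha))=\Q(\sqrt D)$. Then $\nu^2=\phi(b)-\phi(\alpha)$ and $\tau^2=2b+2\nu$. Lemma \ref{lem:square} gives $D=4m^2k$, $\phi(b)=m^2+k$ and $\nu=m+\sqrt k$, for a suitable choice of $\sqrt k$. Applying it again to $\tau^2=2(b+m)+\sqrt{4k}$, we find nonzero integers $a,l$ with $k=a^2l$ and $2(b+m)=a^2+l$.

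Put $P=4m$. Substituting in $b^2=m^2+k+4m^2k$ gives
\begin{equation}\label{eq:pell}
(a^2-l)^2+1=(Pa^2+1)(Pl+1).
\end{equation}
If $m<0$, then $-(Pa^2+1)$ is a positive divisor of the left side congruent to $3$ modulo $4$, which is impossible. Hence $m>0$, and then $l>0$, $D>0$ and $a^2\neq l$. Write $\{a^2,l\}=\{u,u+W\}$ with $W>0$, and put $Y=Pu+1$. Then \eqref{eq:pell} reads $Y^2+PYW-W^2=1$.

Define $F_0=0$, $F_1=1$, $F_{n+1}=PF_n+F_{n-1}$, and $L_n=F_{n-1}+F_{n+1}$. The number $\varepsilon=2m+\sqrt{4m^2+1}$ is the fundamental unit of $\Z[\varepsilon]$. It has norm $-1$, and $\varepsilon^n=F_{n-1}+F_n\varepsilon$. Since $Y+W\varepsilon$ has norm $1$ and $Y>1$, there is an $h\geq2$ with
\[
Pu+1=F_{2h-1},\qquad W=F_{2h},\qquad P(u+W)+1=F_{2h+1}.
\]

\textbf{Step 2: The inequalities.}
Put $z=W/2-m$, so that $b=z+u$. Equation \eqref{eq:pell} says that $W^2/4=m(2u+W)+D$, and therefore $\phi(z)=2mu+m^2$. We have $u\geq P$ and $W>P(Pu+1)$, so $z>8m^2u\geq32$. The asserted inequalities follow. They imply $(z-1)^2<D<z^2$, so $z=\lceil\sqrt D\,\rceil$.

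\textbf{Step 3: Excluding squares.}
By induction, $F_{2j}\equiv jP\pmod{P^3}$ and $F_{2j+1}\equiv1+\binom{j+1}{2}P^2\pmod{P^4}$. Hence $L_{2j}\equiv2\pmod{P^2}$, the integer $L_{2j+1}/P$ is odd, and
\begin{equation}\label{eq:mod8}
z/m\equiv2h-1,\qquad b/m\equiv2h^2-1\pmod 8.
\end{equation}
Both quotients are odd. So we may assume that $v_2(m)$, and hence $v_2(P)$, is even.

We have $Pa^2=F_n-1$ for some $n\in\{2h-1,2h+1\}$. Write $n=4i+\eta$ with $\eta=\pm1$ and $i\geq1$, and write $i=2^sj$ with $j$ odd. The identities $F_{4i+\eta}-1=F_{2i}L_{2i+\eta}$ and $F_{2t}=F_tL_t$ give
\begin{equation}\label{eq:factor}
Pa^2=F_j\,L_j\,L_{2j}\cdots L_{2^sj}\cdot L_{2i+\eta}.
\end{equation}
Comparing $2$-adic valuations shows that $s$ is even. Consecutive $F_t$ are coprime, $L_t=PF_t+2F_{t-1}$, and $L_{2i+\eta}=2F_{2i}+\eta PF_{2i+\eta}$. Hence a prime not dividing $P$ divides at most one factor on the right of \eqref{eq:factor}. The numbers $F_j$ and $L_{2^tj}/2$, for $1\leq t\leq s$, are coprime to $P$, so they are squares.

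Suppose that $s\geq2$. Then $T=L_{2j}/2$ and $2T^2-1=L_{4j}/2$ are both squares, so $T\in\{1,169\}$ by Ljunggren's theorem. But then $L_j^2=2T-2\in\{0,336\}$, which is impossible. Thus $s=0$, $i$ is odd, and $F_i$ is a square. Now $(L_i/2)^2+1=(4m^2+1)F_i^2$, and $(2m,1)$ already solves $X^2+1=(4m^2+1)Y^4$. The theorem of Chen and Voutier gives $F_i=1$. So $i=1$ and $n\in\{3,5\}$.

If $n=3$, then $h=2$ and $a^2=P$, so $m$ is a square. By \eqref{eq:mod8} we have $z/m\equiv3$ and $b/m\equiv7\pmod8$, so neither $z$ nor $b$ is a square.

If $n=5$, then $h\in\{2,3\}$ and $a^2=P(P^2+3)$. Thus $m$ is a rational square times $P^2+3\equiv3\pmod 8$. By \eqref{eq:mod8}, the only possibility left is that $h=2$ and $z=m(2P^2+3)$ is a square. Then $(P^2+3)(2P^2+3)$ is a square. The first factor is not a square and the greatest common divisor of the factors divides $3$, so both are three times a square. Writing $P=3t$, we find that $1$, $1+3t^2$ and $1+6t^2$ are squares. Dividing by $t^2$ shows that $3$ is congruent, a contradiction.
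\end{proof}

In the situation of the proposition, $\phi(z-1)<0$ and $\phi(z+1)>2z$. Hence
\begin{equation}\label{eq:preimage}
D>9z/8,\qquad\text{and for $y\in\Z$,}\quad 0<\phi(y)<9z/8\ \Longrightarrow\ y=\pm z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
By Proposition \ref{prop:second} and \eqref{eq:preimage}, the set $B(\phi^2)$ contains neither $D$ nor any $\phi(y)$ with $y\in\Z$. Lemma \ref{lem:test} shows in turn that $\phi^3$ is irreducible, that $B(\phi^3)=\varnothing$, and that every $\phi^3f$ is irreducible.
\end{proof}

\subsection{Main quadratic result}
When $B(\phi^2)\neq\varnothing$, some words beginning with $\phi^2$ may be reducible. We show that other words make up for the loss.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
If $B(\phi^2)=\varnothing$ for some irreducible $\phi\in S$, we are done by Lemma \ref{lem:test}(3). Assume otherwise, and write each $\theta\in S$ as $x^2-D_\theta$. Then $D_\theta>0$ if $\theta$ is irreducible, and $D_\theta$ is a square if $\theta$ is reducible. Let $q$ be the number of irreducible generators, and let $\phi=x^2-D$ be the one with $D$ largest. Put
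\[
z=\lceil\sqrt D\,\rceil,\qquad B=B(\phi^2),\qquad J=\{1,\dots,z\}\cup B.
\]
Every irreducible word $w$ in $S$ beginning with $\phi$ has a positive real root, and the elements of $B(w)$ exceed that root. In particular they are positive. Let $S'$ be the set of reducible $\theta\in S$ with $D_\theta\in J$, and let $s=\#S'\leq r-q$.

\smallskip
\noindent\textbf{Fact 1.} \emph{Let $y$ be a positive integer and let $\theta\in S$ satisfy $\theta(y)\in J$. Then $y\leq z$, and $y<z$ if $\theta$ is reducible.}

If $\theta$ is irreducible, then $y^2<D+9z/8<(z+1)^2$. If $D_\theta=t^2$, then $y>|t|$, so $2y-1\leq y^2-t^2<9z/8$.

\smallskip
\noindent\textbf{Fact 2.} \emph{If $\theta\in S'$, then $\phi\theta\phi$ is irreducible and $B(\phi\theta\phi)\subseteq\{z\}$.}

The set $B\cup\{z\}$ contains no square, so $D_\theta\leq z-1<\sqrt D$. Hence $D_\theta\notin B(\phi)$ and $\phi\theta$ is irreducible. By Lemma \ref{lem:square}, the elements of $B(\phi)$ are at most $D/4+1$. So each $y\in B(\phi\theta)$ satisfies $y^2\leq D/4+z<z^2$. Fact 2 now follows from \eqref{eq:preimage} and Lemma \ref{lem:test}.

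\smallskip
For $y\in J$, call a word $u$ in $S$, possibly empty, \emph{admissible} if every suffix of $u$ maps $y$ into $J$. Let $V_B(y)$ be the sum of $r^{-|u|}$ over the admissible $u$ with $u(y)\in B$. Let $V_z(y)$ be the same sum over the admissible $u$ with $u(y)=z$.

\smallskip
\noindent\textbf{Fact 3.} \emph{We have $V_B(y)+\frac{r-q}{r}V_z(y)\leq1$.}

Consider the words counted by $V_B(y)$, together with the words $\theta u$ where $\theta$ is reducible and $u$ is counted by $V_z(y)$. By Fact 1, no generator maps a point of $B$ into $J$, and no reducible generator maps $z$ into $J$. Hence these words are distinct and none is a suffix of another. A long word ends in at most one of them, so the sum of $r^{-\text{length}}$ over all of them is at most $1$.

\smallskip
Now let $w$ be $\phi^2$, or $\phi\theta\phi$ with $\theta\in S'$. A reducible word beginning with $w$ has a shortest reducible prefix $wu\psi$, with $\psi\in S$. By Lemma \ref{lem:test}, $D_\psi\in B(wu)$, its images under the suffixes of $u$ are positive, and $u(D_\psi)\in B(w)\subseteq J$. Applying Fact 1 repeatedly, we see that $D_\psi\in J$ and that $u$ is admissible for $D_\psi$. So among the words of any given length beginning with $w$, the proportion of reducible ones is at most
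\[
\frac1r\sum_\psi V_B(D_\psi)\quad\text{if }w=\phi^2,\qquad\qquad
\frac1r\sum_\psi V_z(D_\psi)\quad\text{if }w=\phi\theta\phi.
\]
The sums run over the $\psi\in S$ with $D_\psi\in J$. Since $D\notin J$, they have at most $s+q-1$ terms. Finally, for each of the $q-1$ irreducible generators $\psi\neq\phi$, all words beginning with $\psi^3$ are irreducible. Adding these disjoint contributions and using Fact 3, we obtain
\begin{align*}
r^3\delta(S)&\geq r\Big(1-\frac1r\sum_\psi V_B(D_\psi)\Big)+s\Big(1-\frac1r\sum_\psi V_z(D_\psi)\Big)+(q-1)\\
&=r+(s+q-1)-\sum_\psi\Big(V_B(D_\psi)+\frac srV_z(D_\psi)\Big)\ \geq\ r.\qedhere
\end{align*}
\end{proof}

\subsection{Sharpness and counterexamples}
It is well known that an irreducible $x^2+c\in\Q[x]$ can have a reducible second iterate; see for instance \cite{DeMark}. We arrange for all the other words of length two to be reducible as well, using the identity
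\begin{equation}\label{eq:identity}
(x^2-e)^2-D=\Big(x^2+u^2-\frac{D}{4u^2}\Big)^2-(2ux)^2,\qquad\text{where } e=u^2+\frac{D}{4u^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $D=64/15$ and $\phi=x^2-D$, which is irreducible. Taking $u=2$ gives $e=D$, so $\phi^2$ is reducible.

The point $(49,532)$ on the elliptic curve $Y^2=X^3+3375X$ has infinite order by the Nagell--Lutz theorem, since $7\mid532$. Its $X$-coordinate is a square. The descent map $(X,Y)\mapsto X\in\Q^*/\Q^{*2}$ is a homomorphism, so every nonzero multiple $(X,Y)$ has $X=V^2$ with $V\in\Q^*$. Taking $u=2V/15$ gives $e=(2Y/(15X))^2$, and each value of $e$ comes from at most four values of $u$. We obtain infinitely many distinct positive rationals $t_1=152/105,t_2,\dots$ such that $\phi\circ(x^2-t_j^2)$ is reducible.

Let $S=\{\phi,x^2-t_1^2,\dots,x^2-t_{r-1}^2\}$. Every word in $S$ of length two is reducible, so $\phi$ is the only irreducible element of $M_S$.
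\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:main}]
With the same notation, choose an integer $\lambda>0$ such that $\lambda^4D$ and $\lambda t_1,\dots,\lambda t_{r-1}$ are integers. Let $S$ consist of $\phi=x^2-\lambda^4D$ and the $x^2-(\lambda t_j)^2$. By \eqref{eq:identity}, with $\lambda u$ in place of $u$, every irreducible word of length at least two begins with $\phi^2$. Hence $\delta(S)\leq r^{-2}$, and equality holds.

Next let $\phi=x^2-1216$, which is irreducible. Then $\phi^2(x^2-39)=g(x)g(-x)$, where $g(x)=(x-1)^4-76(x-2)^2$. So $\phi^3$ cannot be replaced by $\phi^2$.
\end{proof}

\section{The integral case in arbitrary degree}\label{sec:wild}
We now show that wild ramification eventually prevents $b-\alpha$ from being a $p$th power. Infinite wild ramification for iterates of $x^p+c$ was established in \cite{AHPW}, and related results on deep ramification in iterated extensions appear in \cite{BP,HJ}. The use of traces in Step 2 below is modeled on Tate \cite{Tate}.

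Let $p\mid d$ be prime. Let $k$ be a complete discretely valued field of characteristic zero with algebraically closed residue field of characteristic $p$. Let $\pi$ be a uniformizer, and normalize the valuation on $\bar k$ by $v(p)=1$. All finite extensions of $k$ are totally ramified. For integral $x,y\in\bar k$, the binomial theorem gives
\begin{equation}\label{eq:contract}
v(x^p-y^p)\geq\min\{v(x-y)+1,\ p\,v(x-y)\},
\end{equation}
and hence the same lower bound for $v(x^d-y^d)$.

\begin{prop}\label{prop:wild}
Let $\theta_n=x^d+\gamma_n$ with $\gamma_n\in\OO_k$ for $n\geq1$, and suppose that $\gamma_1\neq0$. There are $\alpha_0=0,\alpha_1,\alpha_2,\ldots\in\bar k$ with $\theta_n(\alpha_n)=\alpha_{n-1}$ such that, for all large $n$ and all $b\in\OO_k$, the element $b-\alpha_n$ is not a $p$th power in $k(\alpha_n)$.
\end{prop}
\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity.

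\textbf{Step 1: Choosing the sequence.}
Choose $a_0=0,a_1,\dots$ in the residue field with $\theta_n(a_n)=a_{n-1}$, and let $U_n\subset\OO_{\bar k}$ be the residue class of $a_n$. Each point of $U_{n-1}$ has $d_n$ preimages under $\theta_n$ in $U_n$, counted with multiplicity. Here $d_n=d$ if $a_n=0$, and $d_n$ is the $p$-part of $d$ otherwise.

By \eqref{eq:contract}, $\theta_n$ increases the valuation of a difference of two points of $U_n\cap k$ by at least $v(\pi)$. So for any choice of $t_m\in U_m\cap k$, the limits $z_n=\lim_m\theta_{n+1}\cdots\theta_m(t_m)$ exist. They satisfy $z_n\in U_n\cap k$ and $\theta_n(z_n)=z_{n-1}$.

Choose $\alpha_n\in U_n$ with $\theta_n(\alpha_n)=\alpha_{n-1}$. Since $\alpha_1\neq0$ may be replaced by $\zeta\alpha_1$, we can arrange that $\alpha_1\neq z_1$. Then $\varpi_n=\alpha_n-z_n$ is nonzero for $n\geq1$, and \eqref{eq:contract} shows that $v(\varpi_n)\to0$. For large $n$, either $\alpha_n$ is a unit or $v(\alpha_n)=v(\varpi_n)$. Thus $v(\alpha_n)\to0$ too.

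The polynomial $\theta_n(z_n+X)-z_{n-1}\in\OO_k[X]$ has its first unit coefficient in degree $d_n$. Hence $v(\varpi_{n-1})=d_nv(\varpi_n)$ as soon as $d\,v(\varpi_n)<v(\pi)$. Put $k_n=k(\alpha_n)$, with ring of integers $\OO_n$ and uniformizer $\pi_n$. The conjugates of $\alpha_n$ lie in $U_n$, so $[k_n:k_{n-1}]\leq d_n$. The positive integers $v(\varpi_n)/v(\pi_n)$ are therefore eventually nonincreasing, hence eventually equal to a constant $N$. So for all large $n$,
\begin{equation}\label{eq:N}
v(\varpi_n)=Nv(\pi_n)\qquad\text{and}\qquad[k_n:k_{n-1}]=d_n.
\end{equation}

\textbf{Step 2: The different is unbounded.}
Let $\Delta_n$ be the valuation of the different of $k_n/k$. Suppose that this nondecreasing sequence is bounded. Fix $m$ with $p^m>N$, and let $n\to\infty$. Let $T$ be the maximal tame subextension of $k_{n+m}/k_n$. By \eqref{eq:N}, the degree $e=[k_{n+m}:T]$ is a power of $p$ with $e\geq p^m$.

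Let $\sigma$ be an embedding of $k_{n+m}$ in $\bar k$ over $T$. For $x\in k_{n+m}^*$, the power $x^e$ is an element of $T$ times a unit with residue $1$. Hence $\sigma x/x$ has residue $1$. Any $\rho$ with residue $1$ satisfies $v(\rho-1)\geq\min\{1,v(\rho^d-1)\}/d$. We apply this to $\rho=\sigma\alpha_j/\alpha_j$ for $j=n+1,\dots,n+m$, noting that
\[
\rho^d-1=(\sigma\alpha_{j-1}-\alpha_{j-1})/\alpha_j^d.
\]
Since $\sigma\alpha_n=\alpha_n$ and $v(\alpha_j)=o(1)$, we find that $\varpi=\varpi_{n+m}$ satisfies
\[
v(\sigma\varpi-\varpi)=v(\sigma\alpha_{n+m}-\alpha_{n+m})\geq d^{-m}-o(1).
\]
Let $E$ be the minimal polynomial of $\pi_{n+m}$ over $T$, and put $y=\pi_{n+m}^{e-1}/E'(\pi_{n+m})$. By Euler's formula, $y$ has trace $1$ to $T$. Also $v(y)\geq\Delta_n-\Delta_{n+m}=-o(1)$. Therefore
\[
\Tr(y\varpi)-\varpi=\sum_\sigma\sigma(y)(\sigma\varpi-\varpi)
\]
has valuation at least $d^{-m}-o(1)$, which exceeds $v(\varpi)$ for large $n$. Thus $v(\varpi)\in v(T^*)$, that is, $e\mid N$. This contradicts $e>N$. Hence $\Delta_n\to\infty$.

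\textbf{Step 3: Comparing $\alpha_n$ with a uniformizer.}
Let $n$ be large. Write $\alpha_n=A_n(\pi_n)$ with $A_n\in\OO_k[X]$ of degree less than $[k_n:k]$, and put $\lambda_n=v(A_n'(\pi_n))$. In an expansion of this length in powers of $\pi_n$, the nonzero terms have distinct valuations. By \eqref{eq:N}, the coefficient of $X^N$ in $A_n$ is therefore a unit, and
\[
0\leq\lambda_n\leq v(N\pi_n^{N-1})\leq v(N)+1.
\]
So Step 2 gives $\lambda_{n-1}<\Delta_{n-1}$.

Write $\pi_{n-1}=Q(\pi_n)$ with $Q\in\OO_k[X]$, and let $E_n$ be the minimal polynomial of $\pi_n$ over $k$, so that $v(E_n'(\pi_n))=\Delta_n$. The different of $k_n/k_{n-1}$ is the annihilator of $\Omega_{\OO_n/\OO_{n-1}}\cong\OO_n/(E_n'(\pi_n),Q'(\pi_n))$; see \cite[III, \S7]{Serre}. As $\Delta_{n-1}>0$, it follows that $v(Q'(\pi_n))=\Delta_n-\Delta_{n-1}$. The polynomial $\theta_n\circ A_n-A_{n-1}\circ Q$ is divisible by $E_n$ in $\OO_k[X]$. Differentiating, we get
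\[
\theta_n'(\alpha_n)A_n'(\pi_n)\equiv A_{n-1}'(\pi_{n-1})Q'(\pi_n)\pmod{E_n'(\pi_n)}.
\]
The right side has valuation less than $\Delta_n$, so both sides have the same valuation. Hence
\begin{equation}\label{eq:drop}
\begin{split}
\lambda_{n-1}-\lambda_n&=v(\theta_n'(\alpha_n))-(\Delta_n-\Delta_{n-1})\\
&=\sum_{\sigma\neq1}\big(v(\sigma\alpha_n-\alpha_n)-v(\sigma\pi_n-\pi_n)\big),
\end{split}
\end{equation}
where $\sigma$ runs over the embeddings of $k_n$ over $k_{n-1}$. For the last equality, note that by \eqref{eq:N} the $\sigma\alpha_n$ are exactly the roots of $\theta_n(X)-\alpha_{n-1}$ in $U_n$, while the other roots differ from $\alpha_n$ by units. Every summand in \eqref{eq:drop} is nonnegative. Thus $\lambda_n$ is eventually nonincreasing, and $\lambda_{n-1}-\lambda_n\to0$.

\textbf{Step 4: Conclusion.}
Suppose that $b-\alpha_n=\beta^p$ with $b\in\OO_k$ and $\beta\in k_n$. Choose $\sigma$ with $\sigma\alpha_n=\zeta\alpha_n$. Put $t=v(\sigma\alpha_n-\alpha_n)\geq1/(p-1)$ and $i=v(\sigma\pi_n-\pi_n)$. Since $\beta\in\OO_k[\pi_n]$, we have $v(\sigma\beta-\beta)\geq i$, and \eqref{eq:contract} gives $t\geq\min\{i+1,pi\}$. Hence
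\[
t-i\geq\min\{1,(1-1/p)t\}\geq1/p.
\]
By \eqref{eq:drop}, $\lambda_{n-1}-\lambda_n\geq1/p$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nf}\textup{(1)}]
Fix $p\mid d$ and a place $v\mid p$ with $R_v=1$. By Lemma \ref{lem:test}(1), the set of irreducible words $w$ in $S$ with $B_p(w)\neq\varnothing$ is closed under taking prefixes. Suppose that it is infinite. By K\"onig's lemma it contains $w_n=\theta_1\cdots\theta_n$ for all $n$, for some sequence $\theta_n\in S$. By Lemma \ref{lem:finite}, the elements of $B_p(w_n)$ are $v$-integral for large $n$. This contradicts Proposition \ref{prop:wild}, applied to the completion of the maximal unramified extension of $K_v$.

Hence there is an $N\geq1$ such that $B(w)=\varnothing$ for every irreducible word $w$ in $S$ of length $N$. By Lemma \ref{lem:test}(3), all extensions of such a word are irreducible. At least one such word exists, so $\delta(S)=a_N/r^N>0$.
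\end{proof}

\section{Results over the rationals and number fields}\label{sec:rational}
It remains to deal with denominators. Throughout, $\zeta$ denotes a primitive $p$th root of unity.

\subsection{A stable generator}
\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemma \ref{lem:test}(3), it suffices to show that $B(\phi^n)=\varnothing$ for some $n\geq1$. If not, Lemma \ref{lem:chain} gives a prime $p\mid d$ and periodic points $b_n\in B_p(\phi^n)$ with $\phi(b_{n+1})=b_n$. Let $v=v_p$. If $v(c)\geq0$, then the $b_n$ are $p$-integral, contrary to Proposition \ref{prop:wild}. So $v(b_0)=v(b_1)=v(c)/d<0$. This integer is divisible by $p$, because $b_0\in B_p(x)$ is a $p$th power.

Let $k=\Q_p^{\mathrm{ur}}(\zeta)$, whose value group is $\frac1{p-1}\Z$. Put $\xi=-b_0/b_1^d$, so that $v(\xi)\geq(d-1)p$. There is a $\rho\in k$ with $\rho^d=1+\xi$ and $v(\rho-1)\geq1/(p-1)$. For $d\geq3$ this follows from the binomial series, since $v(\xi)>v(d)+1/(p-1)$. For $d=2$, take $\rho=1+2y$ with $y^2+y=\xi/4$, using Hensel's lemma.

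The elements $1-\rho$ and $1-\zeta\rho$ have valuation at least $1/(p-1)$, and their difference has exactly this valuation. Replacing $\rho$ by $\zeta\rho$ if necessary, we may assume that $v(1-\rho)=1/(p-1)$. Now $\alpha=\rho b_1$ is a root of $\phi$, and
\[
(p-1)\,v(b_1-\alpha)=(p-1)\,v(b_1)+1\equiv1\pmod p.
\]
So $b_1-\alpha$ is not a $p$th power in $k$, contradicting $b_1\in B_p(\phi)$.
\end{proof}

\subsection{Infinitely many irreducibles}
For the rest of the paper we suppose that $M_S$ contains infinitely many irreducible polynomials and that $\delta(S)=0$. We derive a contradiction in each of cases (2)--(4) of Theorem \ref{thm:nf}. By Lemma \ref{lem:test}(3), $B(w)\neq\varnothing$ for every irreducible $w\in M_S$. By case (1), the finite set of places with $R_v>1$ is nonempty.

\begin{lem}\label{lem:structure}
Let $R_v>1$, let $w$ be a sufficiently long irreducible word in $S$, and let $\theta=x^d+c_j\in S$. Then $w\theta$ is irreducible if and only if $|c_j|_v>R_v$.
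\end{lem}
\begin{proof}
If $|c_j|_v>R_v$, then $\pm c_j\notin B(w)$ by Lemma \ref{lem:finite}, so $w\theta$ is irreducible. Conversely, suppose that $|c_j|_v\leq R_v$ and that $w\theta$ is irreducible. Choose $\phi=x^d+c\in S$ with $|c|_v=R_v^d$. By the first part, all $w\theta\phi^n$ are irreducible. So $B(w\theta)$ contains a periodic point $b$ of $\phi$, by Lemma \ref{lem:chain}. Then $|b|_v=R_v$, and $\theta(b)\in B(w)$ has absolute value $R_v^d>R_v$. This contradicts Lemma \ref{lem:finite}.
\end{proof}

Fix a place $v_0$ with $R_{v_0}>1$, and fix $\phi=x^d+c\in S$ with $|c|_{v_0}=R_{v_0}^d$. Fix an irreducible word $w$ in $S$ of length at least $3$, long enough for Lemma \ref{lem:structure} to apply at every place with $R_v>1$. Then $w_n=w\phi^n$ is irreducible for all $n$. Let $p$ and $b_n\in B_p(w_n)$ be as in Lemma \ref{lem:chain}.

\begin{proof}[Proof of Theorem \ref{thm:nf}\textup{(2)}]
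Some $\theta=x^d+c_j\in S$ has $|c_j|_{v_0}\leq R_{v_0}$, since otherwise every extension of $w$ would be irreducible. Clearly $\theta\neq\phi$. By Lemma \ref{lem:structure}, $w_n\theta$ is reducible for all $n$. Lemma \ref{lem:test} then gives $\phi^n(c_j)\in B(w)$ for all $n\geq1$. As $B(w)$ is finite, $c_j$ is preperiodic for $\phi$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nf}\textup{(3)}]
Here $p$ is odd; let $v=v_p$. If all the $c_i$ are $p$-integral, then so are the $b_n$, contrary to Proposition \ref{prop:wild}. So $R_p>1$. Since $w\phi$ is irreducible, Lemma \ref{lem:structure} gives $v(c)<0$. Thus $v(b_n)=v(c)/d\leq-1$.

We construct roots $\alpha_n\in\overline{\Q}_p$ of $w_n$ with $\phi(\alpha_n)=\alpha_{n-1}$. Starting from $\Q_p$, extract each required $d$th root one prime $\ell\mid d$ at a time, choosing the $\ell$th root in the current field whenever possible. Each proper step is then a radical extension of odd prime degree. If $v(\alpha_{n-1})\leq v(c)$, then $v(\alpha_n)\geq v(\alpha_{n-1})/d$, and otherwise $v(\alpha_n)=v(c)/d$. So we reach an index $M$ with $v(\alpha_M)=v(b_M)$. Let $L$ be the field constructed at that point.

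We claim that $\zeta$ is not a $p$th power in $L(\zeta)$. The fields in our tower have odd degree over $\Q_p$, so none contains $\zeta$, and no step of degree $p$ is Galois. Let $E$ be the cyclic subfield of $\Q_p(\zeta^{1/p})$ of degree $p$. If $E\subseteq L$, the first step of the tower to contain $E$ would be Galois of degree $p$. Hence $[LE:L]=p$. Since $[L(\zeta):L]<p$, the claim follows.

For $n>M$ we choose $\alpha_n=\rho_nb_n$ inside $L$. Put $\rho_M=\alpha_M/b_M$. The equation to solve is
\[
\rho_n^d=1+(\rho_{n-1}-1)\,b_{n-1}/b_n^d,\qquad\text{where } v(b_{n-1}/b_n^d)\geq d-1\geq v(d)+1.
\]
As $p$ is odd, the binomial series gives a solution $\rho_n\in L$ with $v(\rho_n-1)\geq v(\rho_{n-1}-1)+1$. Thus $\rho_n\to1$. Both $\zeta\alpha_n$ and $\zeta^{-1}\alpha_n$ are roots of $w_n$ in $L(\zeta)$, so
\[
\frac{b_n-\zeta\alpha_n}{b_n-\zeta^{-1}\alpha_n}=\frac{1-\zeta\rho_n}{1-\zeta^{-1}\rho_n}
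\]
is a $p$th power in $L(\zeta)$. These quotients tend to $-\zeta$, and the $p$th powers are closed in $L(\zeta)^*$. This contradicts the claim.
\end{proof}

\subsection{The remaining case}
For a prime $\mathfrak p$ of $K$, put $N_{\mathfrak p}=\log\#(\OO_K/\mathfrak p)/[K:\Q]$. We use two further results.

\begin{enumerate}
\item[(A)] (See \cite[\S3]{GNT}.) Assume the $abc$-conjecture for $K$, and let $W\in K[x]$ be separable of degree $D\geq3$. Then $\sum_{v_{\mathfrak p}(W(z))>0}N_{\mathfrak p}\geq(D-3)h(z)-O(1)$ for $z\in K$ with $W(z)\neq0$.
\item[(B)] (A case of \cite[Theorem 3.1]{Yuan}.) Let $x\colon C\to\mathbb P^1$ be a finite map from a smooth projective geometrically irreducible curve over a number field containing $K$. Consider a sequence of algebraic points of $C$ whose degrees tend to infinity and on which $\hat h_\phi\circ x$ tends to $0$. At each place $v$, their Galois orbits equidistribute on the analytification of $C$ to $\mu_v=x^*\mu_{\phi,v}/\deg x$.
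\end{enumerate}
Here $\hat h_\phi$ and $\mu_{\phi,v}$ are the canonical height and canonical measure of $\phi$. Since $\phi$ is monic, $\int\log|x|_v\,d\mu_{\phi,v}$ equals the local canonical height $G_v=\lim d^{-n}\log^+|\phi^n(0)|_v$.

\begin{proof}[Proof of Theorem \ref{thm:nf}\textup{(4)}]
Since $|c|_{v_0}>1$, we have $\hat h_\phi(0)>0$. Restrict $n$ to an infinite set on which $b_n=b$ is constant. As $b$ is periodic, $b\neq0$. Choose $Q_n\in K[x]$ with $Q_n(\alpha)^p=b-\alpha$ for all roots $\alpha$ of $w_n$. Put $D_n=\deg w_n$, $K'=K(\zeta)$ and
\[
\Pi_n=\prod_{w_n(\alpha)=0}\big(Q_n(\alpha)-Q_n(\zeta\alpha)\big)\in K'^*.
\]
Let $\Sigma$ consist of the archimedean places of $K$, those above $d$, and those at which $b$ or some $c_i$ is not integral. We estimate in two ways the quantity
\[
\Lambda_n=\frac1{D_n}\sum_{v}n_v\log|\Pi_n|_v,\qquad n_v=\frac{[K'_v:\Q_v]}{[K':\Q]},
\]
where $v$ runs over the places of $K'$ above $\Sigma$.

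\emph{Lower bound.} Every factor of $\Pi_n$ is integral outside $\Sigma$. Let $\mathfrak p\notin\Sigma$ satisfy $v_{\mathfrak p}(w_n(0))=1$. Over $K_{\mathfrak p}$, the roots of $w_n$ of positive valuation are the roots of an Eisenstein factor $g$, and multiplication by $\zeta$ permutes them. For such a root $\alpha$, the ring of integers of $K_{\mathfrak p}(\alpha)$ is $\OO_{\mathfrak p}[\alpha]$. So $Q_n$ is congruent modulo $g$ to an element of $\OO_{\mathfrak p}[x]$, and $\alpha$ divides $Q_n(\alpha)-Q_n(\zeta\alpha)$. Hence $g(0)$, and so $\mathfrak p$, divides $\Pi_n$. By the product formula,
\[
D_n\Lambda_n\geq\sum_{\mathfrak p\notin\Sigma,\ v_{\mathfrak p}(w_n(0))=1}N_{\mathfrak p}.
\]
Fix $j$ and apply (A) with $W=w_j$ and $z=\phi^{n-j}(0)$. We also have
\[
\sum_{\mathfrak p}\max\{v_{\mathfrak p}(W(z)),0\}\,N_{\mathfrak p}\leq D_jh(z)+O(1).
\]
Subtracting this from twice the bound in (A) gives $D_n\Lambda_n\geq(D_j-6)h(z)-O(1)$. Here $h(z)=d^{n-j}\hat h_\phi(0)+O(1)$ and $D_n=d^{n-j}D_j$. Letting $n$ and then $j$ tend to infinity, we obtain
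\[
\liminf\Lambda_n\geq\hat h_\phi(0).
\]

\emph{Upper bound.} The points $(\alpha,Q_n(\alpha),Q_n(\zeta\alpha))$ lie on the curve
\[
C:\quad y_1^p=b-x,\qquad y_2^p=b-\zeta x.
\]
Since $b\neq0$, this is a twisted Fermat curve, and it is geometrically irreducible. The points form a union of Galois orbits over $K'$, each of size at least $D_n/[K':K]$, and $\hat h_\phi(\alpha)=O(d^{-n})$. So (B) applies. At each $v$ the points stay in a bounded region, on which $\log|y_1-y_2|_v$ is upper semicontinuous and bounded above. Hence
\[
\limsup\frac{\log|\Pi_n|_v}{D_n}\leq\int\log|y_1-y_2|_v\,d\mu_v.
\]
The measure $\mu_v$ is invariant under $y_2\mapsto\zeta y_2$, and $\prod_{i=0}^{p-1}(y_1-\zeta^iy_2)=(\zeta-1)x$. The integral therefore equals $(\log|\zeta-1|_v+G_v)/p$. Outside $\Sigma$, the element $\zeta-1$ is a unit and $G_v=0$. Summing over $v$ gives
\[
\limsup\Lambda_n\leq\hat h_\phi(0)/p.
\]
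Since $\hat h_\phi(0)>0$, the two bounds are incompatible.
\end{proof}

\end{document}
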